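\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Greedy-Based Non-Clairvoyant Scheduling with Release Dates: Achieving the Optimal Ratio on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study preemptive scheduling on $m$ identical machines when jobs arrive over time and the size of a job is revealed only at its completion. For total completion time, the optimal competitive ratio is known to be $2$ if all jobs arrive together or if there is one machine. With arrivals and several machines, the best known bounds were $2$ and $3$. We close this gap. We treat machine time as a stream of items and allocate it by the greedy rule of online fair allocation, which here becomes Shortest Elapsed Time First. We prove that this rule is $2$-competitive for every $m$, which is optimal even among randomized algorithms. With job weights, the rule is $2$-competitive on two machines and $9/4$-competitive on any number of machines. Finally, we show that once jobs may be restricted to subsets of the machines, arrivals make the ratio $2$ unattainable for every algorithm.
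\end{abstract}

\section{Introduction}

We study \emph{non-clairvoyant scheduling}, in which $n$ jobs arrive over time and must be processed on $m$ identical machines. Jobs may be preempted and moved between machines. The scheduler learns the size of a job only when the job finishes, and it aims to minimize the sum of completion times. Its performance is measured against an offline schedule that knows all sizes and arrivals.

The case in which all jobs arrive together is classical. Motwani, Phillips and Torng~\cite{MPT94} showed in 1994 that Round Robin is $2$-competitive on identical machines and that no algorithm is better. The same ratio was later obtained for weighted jobs~\cite{KC03,BBEM12}, and for total completion time on related machines and under restricted assignment~\cite{JLM25}.

Much less is known when jobs have release dates. Round Robin and its generalization Proportional Fairness (PF) are then $3$-competitive on identical machines~\cite{JLM25}, and we know of no better bound for $m\ge2$. No analysis of PF can reach $2$, because its ratio is at least $2.19$ already on one machine~\cite{JLM25}. For one machine, J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW} recovered the ratio $2$ with a different algorithm, which lets new jobs catch up with old ones. This leaves the following question:
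\[
\textit{Is the ratio $2$ attainable with both release dates and parallel machines?}
\]

We answer it positively, starting from the work of Yang, Liao and Kroer~\cite{YLK23} on online fair allocation. They study the greedy rule that gives each item to the agent with the largest ratio of value to accumulated utility. Their envy analysis considers one pair of agents at a time. An agent is passed over only while the other agent's accumulated utility is below a threshold, so its total loss can be bounded by integrating over that utility, however long the input is. If the items are slices of machine time, the greedy rule becomes (Weighted) Shortest Elapsed Time First, and our bound on the delay that two jobs cause each other has a similar form.

We add two ingredients to this bound. The first is a lower bound on the offline cost that splits over the same pairs of jobs, with each pair evaluated at the later of its two release dates. This reduces the analysis to one quantity per job, the amount of work by which greedy lags behind the offline schedule when the job arrives. On a single machine there is no lag, but on parallel machines there can be. The second ingredient shows that, with equal weights, the lag is always paid for by jobs that greedy has already completed.

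Table~\ref{tab:summary} lists the results. They determine the optimal ratio for total completion time on any number of identical machines, and for total weighted completion time on two machines. For weighted jobs on three or more machines we improve the bound from $3$ to $9/4$, but we do not determine the optimal ratio.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
\textbf{Machines} & \textbf{Weights} & \textbf{Previous bound} & \textbf{New bound} & \textbf{Theorem}\\
\midrule
identical, any $m$ & equal & $\le 3$ \cite{JLM25} & $\le 2^{*}$ & \ref{thm:main}\\
identical, $m=2$ & arbitrary & $\le 3$ \cite{JLM25} & $\le 2^{*}$ & \ref{thm:two}\\
identical, any $m$ & arbitrary & $\le 3$ \cite{JLM25} & $\le 9/4$ & \ref{thm:weighted}\\
\midrule
restricted assignment & equal & $\ge 2$ \cite{MPT94} & $>2$ & \ref{thm:restricted}\\
\bottomrule
\end{tabular}

\medskip
$^*$ Optimal among all randomized non-clairvoyant algorithms (Theorem~\ref{thm:lower}).
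\caption{Competitive ratios with release dates}
\label{tab:summary}
\end{table}

\subsection{Related Work}
We discuss the closest results here. Appendix~\ref{app:related} gives the origins of the standard tools that we use.

\paragraph{Greedy Online Fair Allocation.}
Yang, Liao and Kroer~\cite{YLK23} relate the greedy rule to the PACE algorithm of Gao, Peysakhovich and Kroer~\cite{GPK21}, and bound its envy and Nash welfare under adversarial values. They do not consider scheduling. In their model the agents stay throughout and the items arrive. In ours the agents arrive and depart, and an agent can use at most one machine at a time. We use their allocation rule, but none of their theorems.

\paragraph{Shortest Elapsed Time First.}
This algorithm is well studied for flow time under speed augmentation~\cite{KP00,BC99}. The closest result to ours is that its weighted version is $2$-competitive for weighted completion time on a single machine with release dates~\cite{JSSW}. The case $m=1$ of Theorem~\ref{thm:two} is their theorem, with a different proof.

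\paragraph{Proportional Fairness.}
Im, Kulkarni and Munagala~\cite{IKM18} proved that PF is constant-competitive under arbitrary packing constraints. J\"ager, Lindermayr and Megow~\cite{JLM25} sharpened the analysis, and the bounds of $3$ in Table~\ref{tab:summary} follow from their superadditivity framework. Recently, J\"ager, Lindermayr and Zondervan~\cite{JLZ26} carried single-machine guarantees of PF over to unrelated machines and proved a ratio of $4$ for general packing constraints. They also give a lower bound of $2+10^{-5}$ for graph scheduling with simultaneous release. Our Theorem~\ref{thm:restricted} concerns an environment in which $2$ is attainable under simultaneous release, so there the loss is caused by the arrivals.

\section{Setup}
\label{sec:setup}
\subsection{Non-Clairvoyant Scheduling}

Job $j\in[n]$ has a release date $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. We number the jobs so that $r_1\le\dots\le r_n$. A schedule gives job $j$ a rate $y_j(t)\in[0,1]$ at time $t$, subject to $\sum_j y_j(t)\le m$. As usual, fractional rates represent time sharing. We write $U_j(t)=\int_0^t y_j(s)\dd s$ for the work done on $j$. The completion time $C_j$ is the first time at which $U_j$ reaches $p_j$. The job is \emph{alive} on $[r_j,C_j)$ and has rate $0$ at all other times. The cost of a schedule is $\sum_j w_jC_j$.

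A non-clairvoyant algorithm learns of job $j$ and its weight at time $r_j$, and learns $p_j$ at time $C_j$. It is \emph{$c$-competitive} if its cost, in expectation over its own randomness, is at most $c$ times the offline optimum on every instance.

The symbols $y_j,U_j,C_j$ and $\ALG$ refer to the schedule of the algorithm and its cost. The symbols $y_j^\star,U_j^\star,C_j^\star$ and $\OPT$ refer to the offline schedule. Our upper bounds use only its feasibility.

\subsection{The Algorithm}

The \emph{level} of job $j$ at time $t$ is $L_j(t)=U_j(t)/w_j$. The job completes when its level reaches $\theta_j=p_j/w_j$. Algorithm~\ref{alg:greedy} always serves the lowest levels.

\begin{algorithm}
\caption{Greedy (Weighted Shortest Elapsed Time First)}
\label{alg:greedy}
\KwIn{number of machines $m$}
\For{each time $t$}{
\eIf{at most $m$ jobs are alive}{Give every alive job rate $1$.}{
Let $\lambda$ be the $m$-th smallest level of an alive job, counted with multiplicity.

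Give rate $1$ to alive jobs below level $\lambda$, and rate $0$ to those above it.

Give each alive job $j$ at level $\lambda$ the rate $\min\{1,w_j/\eta\}$, where $\eta$ is the largest number for which the total rate is $m$.
}}
\end{algorithm}

\subsubsection{Fair Allocation Interpretation.}
Regard each alive job as an agent with budget $w_j$, and each short slice of machine time as an item that all alive jobs value equally. The greedy rule of~\cite{YLK23} gives the item to the agent that maximizes $w_j/U_j$, which is the agent of lowest level. Algorithm~\ref{alg:greedy} is the continuous-time form of this rule when $m$ items are offered at once and each agent can take one.

The analysis relies on the following properties, which are verified in Appendix~\ref{app:basic}.

\begin{lemma}[Structure of the greedy schedule]
\label{lem:structure}
The greedy rates are piecewise constant with finitely many pieces, and satisfy:
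\begin{enumerate}
\item[(G1)] If an alive job has rate less than $1$, the total rate is $m$.
\item[(G2)] If $j$ is alive at time $t$ with $y_j(t)<1$, and $y_k(t)>0$, then $L_k(t)\le L_j(t)$.
\item[(G3)] Suppose that all weights are equal. If $k$ and $h$ are alive at time $t$ and $U_k(t)\le U_h(t)$, then $U_k(s)\le U_h(s)$ for all $s\in[t,C_h]$.
\end{enumerate}
\end{lemma}

The phrase ``just before $b$'' will mean on a sufficiently short interval $(b-\delta,b)$.

\section{Analysis of the Greedy Algorithm}
\label{sec:greedy}
In this section we prove that greedy is $2$-competitive for equal weights. Lemmas~\ref{lem:upper}--\ref{lem:lag} hold for arbitrary weights and are used again in Section~\ref{sec:weights}.

\subsection{Reduction to Pairs of Jobs}

For $k<j$, let
\[
q_{kj}=\min\{p_k,\ \theta_jw_k\}
\]
be the size of job $k$ truncated at the final level of job $j$. Note that $w_jq_{kj}=\min\{w_jp_k,\,w_kp_j\}$. For each job $j$, define
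\[
Q_j=\sum_{k<j}q_{kj},\qquad
A_j(t)=\sum_{k<j}\min\{U_k(t),q_{kj}\},\qquad
A_j^\star(t)=\sum_{k<j}q_{kj}\frac{U_k^\star(t)}{p_k},\qquad
D_j=\sum_{k<j:\ C_k\le r_j}q_{kj}.
\]
Thus $A_j$ and $A_j^\star$ measure the progress of the two schedules on the truncated earlier jobs. The term $D_j$ is the truncated size of the jobs that greedy has completed when $j$ arrives.

\begin{lemma}[Pairwise upper bound]
\label{lem:upper}
\[
\ALG\le\sum_j w_j\left[r_j+\Big(1+\frac1m\Big)p_j+\frac{2Q_j-A_j(r_j)-D_j}{m}\right].
\]
\end{lemma}
\begin{proof}
For any two jobs $k$ and $j$, let $d_{kj}=\int_{r_j}^{C_j}(1-y_j)\,y_k\dd t$. By (G1),
\[
C_j=r_j+p_j+\int_{r_j}^{C_j}(1-y_j)\dd t=r_j+p_j+\frac1m\sum_k d_{kj}.
\]
Clearly $d_{jj}\le p_j$. Now fix $k<j$.

Whenever the integrand of $d_{kj}$ is positive, (G2) gives $L_k\le L_j<\theta_j$. At such times $U_k$ therefore lies between $U_k(r_j)$ and $q_{kj}$. Integrating over the value of $U_k$ gives
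\[
d_{kj}\le q_{kj}-\min\{U_k(r_j),q_{kj}\}.
\]
In the same way, whenever the integrand of $d_{jk}$ is positive, we have $U_j\le\min\{p_j,\theta_kw_j\}$. Hence
\[
w_kd_{jk}\le\min\{w_kp_j,w_jp_k\}=w_jq_{kj}.
\]
Moreover, $d_{jk}=0$ if $C_k\le r_j$. Summing over $k<j$, we obtain
\[
\sum_{k<j}(w_jd_{kj}+w_kd_{jk})\le w_j\big(Q_j-A_j(r_j)\big)+w_j\big(Q_j-D_j\big).
\]
The lemma follows by summing over $j$. \qed
\end{proof}

The offline cost splits over the same pairs.

\begin{lemma}[Pairwise lower bound]
\label{lem:lower}
\[
\OPT\ge\sum_j w_j\left[r_j+\Big(1+\frac1m\Big)\frac{p_j}{2}+\frac{Q_j-A_j^\star(r_j)}{m}\right].
\]
\end{lemma}
\begin{proof}
Let $\varphi_j(t)=1-U_j^\star(t)/p_j$ be the unfinished fraction of job $j$, so that $y_j^\star=-p_j\varphi_j'$ almost everywhere. Since $y_j^\star\le1$ and $\sum_ky_k^\star\le m$,
\begin{align*}
C_j^\star-r_j&=\int_{r_j}^{C_j^\star}(1-\varphi_j)\dd t+\int_{r_j}^\infty\varphi_j\dd t\\
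&\ge\int_{r_j}^{C_j^\star}(1-\varphi_j)\,y_j^\star\dd t+\frac1m\sum_k\int_{r_j}^\infty\varphi_j\,y_k^\star\dd t .
\end{align*}
The first integral on the last line equals $p_j/2$, and so does the integral for $k=j$. We multiply by $w_j$, sum over $j$, and collect the two terms that belong to a pair $k<j$. As $r_k\le r_j$, their sum is at least $1/m$ times
\[
\int_{r_j}^\infty\big(w_j\varphi_jy_k^\star+w_k\varphi_ky_j^\star\big)\dd t
\ \ge\ \min\{w_jp_k,w_kp_j\}\int_{r_j}^\infty-(\varphi_j\varphi_k)'\dd t
\ =\ w_jq_{kj}\,\varphi_k(r_j).
\]
Finally, $\sum_{k<j}q_{kj}\varphi_k(r_j)=Q_j-A_j^\star(r_j)$. \qed
\end{proof}

When we subtract twice the second bound from the first, the terms $p_j$ and $Q_j$ cancel:
\begin{equation}
\label{eq:master}
\ALG-2\,\OPT\le\frac1m\sum_jw_j\Big[2A_j^\star(r_j)-A_j(r_j)-D_j-mr_j\Big].
\end{equation}
Define the \emph{lag} $\Delta_j(t)=A_j^\star(t)-A_j(t)$. Since $q_{kj}\le p_k$, we have $A_j^\star(r_j)\le mr_j$, and therefore
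\begin{equation}
\label{eq:master-lag}
\ALG-2\,\OPT\le\frac1m\sum_jw_j\Big[\Delta_j(r_j)-D_j\Big].
\end{equation}

\subsection{Lag Analysis for Greedy}

Fix a job $j$ and consider times $t<r_j$. Every job released by such a time has index less than $j$. Call job $k$ \emph{open} at time $t$ if $r_k\le t$ and $U_k(t)<q_{kj}$. Equivalently, $k$ is alive and its level is below $\theta_j$. A job is open during a single interval that starts at its release date. Call a time \emph{full} if the open jobs receive total rate $m$, and \emph{slack} otherwise.

\begin{lemma}[Lag comes from waiting]
\label{lem:lag}
\begin{enumerate}
\item[(a)] At a slack time every open job has rate $1$. In particular, fewer than $m$ jobs are open.
\item[(b)] Almost everywhere, $\Delta_j'$ is at most $m$ minus the total rate of the open jobs. In particular, the lag does not increase during full times.
\item[(c)] Let $0<b\le r_j$, and let $H$ be the set of jobs that are open just before $b$. Then
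\[
\Delta_j(b)\le\sum_{h\in H}\int_{r_h}^b(1-y_h)\dd t .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that an open job has rate less than $1$. By (G1) the total rate is $m$. By (G2) every job with positive rate has level below $\theta_j$, so it is open. Hence the time is full.

(b) The derivative of $A_j$ is the total rate of the open jobs, and the derivative of $A_j^\star$ is at most $m$.

(c) Job $k$ contributes $q_{kj}U_k^\star(b)/p_k-\min\{U_k(b),q_{kj}\}$ to $\Delta_j(b)$. If $r_k\ge b$, this is $0$. If $r_k<b$ and $k\notin H$, then $U_k(b)\ge q_{kj}$ and the contribution is at most $0$. If $k\in H$, then $U_k(b)\le q_{kj}$ and $U_k^\star(b)\le b-r_k$, so the contribution is at most $b-r_k-U_k(b)$. \qed
\end{proof}

With equal weights, a job that delays another can never overtake it. This lets us charge the waiting in part (c) to completed jobs.

\begin{lemma}[Completed jobs pay for the lag]
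\label{lem:equal}
If all weights are equal, then $\Delta_j(r_j)\le D_j$ for every job $j$.
\end{lemma}
\begin{proof}
We may assume that all weights are $1$. If no time in $[0,r_j)$ is slack, then $\Delta_j(r_j)\le\Delta_j(0)=0$ by Lemma~\ref{lem:lag}(b). Otherwise, let $b$ be the supremum of the slack times in $[0,r_j)$, and let $H$ be the set of jobs open just before $b$. By Lemma~\ref{lem:lag}, $|H|<m$ and
\[
\Delta_j(r_j)\le\Delta_j(b)\le\int_0^b\sum_{h\in H:\ r_h\le t}(1-y_h(t))\dd t .
\]
Consider a time $t<b$ at which the integrand is positive, and choose $h\in H$ with $r_h\le t$ and $y_h(t)<1$. By (G1),
\[
\sum_{k\notin H}y_k(t)=m-\sum_{h'\in H}y_{h'}(t)\ \ge\sum_{h'\in H:\ r_{h'}\le t}(1-y_{h'}(t)).
\]

Let $k\notin H$ be a job with $y_k(t)>0$. By (G2) we have $U_k(t)\le U_h(t)$. Since $h$ is open until time $b$, property (G3) gives $U_k(s)\le U_h(s)<p_j$ for all $s\in[t,b)$. However, $k$ is not open just before $b$. It must therefore have completed by time $b$, with $p_k\le p_j$ and hence $q_{kj}=p_k$.

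So the integrand is at most the total rate given to jobs $k$ with $C_k\le r_j$ and $q_{kj}=p_k$. The integral is thus at most $D_j$. \qed
\end{proof}

\subsection{Competitive Ratio for Equal Weights}

\begin{theorem}[Upper Bound for Equal Weights]
\label{thm:main}
For every $m$ and arbitrary release dates, greedy is $2$-competitive for total completion time on $m$ identical machines.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:equal}, every term on the right-hand side of~\eqref{eq:master-lag} is nonpositive. \qed
\end{proof}

The matching lower bound goes back to Motwani, Phillips and Torng. For completeness, Appendix~\ref{app:lower} proves it in the form we need.

\begin{theorem}[Lower Bound, \cite{MPT94}]
\label{thm:lower}
For every $m$, no randomized non-clairvoyant algorithm for total completion time on $m$ identical machines has competitive ratio less than $2$.
\end{theorem}

\section{Analysis with Unequal Weights}
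\label{sec:weights}
We now allow arbitrary weights. The proofs omitted from this section are in Appendix~\ref{app:weights}.

\subsection{Overtaking}

Property (G3) fails for unequal weights. A light job can first delay a heavy job and then pass it in level, because the heavy job cannot use more than one machine. The next example shows that this really affects the ratio.

\begin{example}
\label{ex:overtake}
Take $m=1000$ machines and release $999$ heavy jobs at time $0$. Six rounds of light jobs arrive one after another. Each round interrupts the heavy jobs, passes them, and is left waiting at a slightly higher level. Then a batch of very large total weight arrives. With the parameters in Appendix~\ref{app:example}, the cost of greedy exceeds $2\,\OPT$.
\end{example}

\subsection{Competitive Ratio for Unequal Weights}

Even with overtaking, the lag is at most a quarter of the machine capacity that has elapsed.

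\begin{lemma}
\label{lem:quarter}
For arbitrary weights, $\Delta_j(r_j)\le mr_j/4$ for every job $j$.
\end{lemma}
\paragraph{Proof Sketch.}
Suppose that $\nu$ jobs carry the lag. Their waiting accumulates at rate at most $\nu$, and only during full times. The lag itself grows at rate at most $m-\nu$, and only during slack times. Balancing the two gives a rate of $\nu(m-\nu)/m\le m/4$. The full proof allows $\nu$ to vary over time. \qed

\begin{theorem}[Upper Bound for Arbitrary Weights]
\label{thm:weighted}
For every $m$, greedy satisfies
\[
\ALG\le2\,\OPT+\frac14\sum_jw_jr_j\le\frac94\,\OPT .
\]
\end{theorem}
\begin{proof}
Insert Lemma~\ref{lem:quarter} into~\eqref{eq:master-lag}, and use $D_j\ge0$ and $C_j^\star\ge r_j$. \qed
\end{proof}

On two machines the additional term is not needed.

\begin{theorem}[Upper Bound for Two Machines]
\label{thm:two}
For $m\le2$, greedy is $2$-competitive for total weighted completion time with release dates.
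\end{theorem}
\paragraph{Proof Sketch.}
We write each term of~\eqref{eq:master} as an average over sets of jobs that lie below a given level. At the last time when such a set does not occupy both machines, at most one of its jobs is alive. The offline schedule can have spent at most half of the elapsed capacity on that job, which offsets the factor $2$ in~\eqref{eq:master}. \qed

\section{Analysis without Identical Machines}
\label{sec:restricted}

Under \emph{restricted assignment}, each job comes with a set of machines on which it may run, revealed at its release. If all jobs are released together, the ratio $2$ is still attainable for total completion time~\cite{JLM25}. With release dates it is not, so Theorem~\ref{thm:main} does not extend to this environment or to unrelated machines.

\begin{theorem}[Lower Bound for Restricted Assignment]
\label{thm:restricted}
There is a constant $\varepsilon>0$ such that no randomized non-clairvoyant algorithm is $(2+\varepsilon)$-competitive for total completion time under restricted assignment. This holds with three machines and two distinct release dates.
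\end{theorem}
\paragraph{Proof Sketch.}
Two classes of jobs each have a private machine, and they share a third machine. At time $1$, a large batch arrives on the two machines of a randomly chosen class. By then the algorithm has given that class at most $3/2$ units of work in expectation, whereas the offline schedule can give it almost $2$. Exponentially distributed sizes force a ratio of $2$ in the leading term of the cost, and the missing work raises the next term above that ratio. The calculation is in Appendix~\ref{app:lower}. \qed

\section{Conclusion}

We showed that the optimal non-clairvoyant ratio for total completion time on identical machines with release dates is exactly $2$, and that the greedy rule attains it. The proof compares the two schedules one pair of jobs at a time and charges the lag of greedy to its completed jobs. The ratio $2$ also holds for weighted jobs on two machines, and it is unattainable under restricted assignment.

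For weighted jobs on three or more machines, the optimal ratio lies in $[2,9/4]$ and remains open. By Example~\ref{ex:overtake}, reaching $2$ for all $m$ would require a different algorithm. It is also open whether Theorem~\ref{thm:main} extends to related machines.

\appendix
\section{Additional Related Work}
\label{app:related}

\paragraph{Bounds on Completion Times.}
Splitting the cost into pairwise delays is standard for simultaneous release, and so is the use of exponential sizes in lower bounds~\cite{MPT94}. Lemma~\ref{lem:lower} builds on the mean busy time relaxation~\cite{Goe96}. When all release dates are zero, it is the classical bound of Eastman, Even and Isaacs~\cite{EEI64}.

\paragraph{Work Done by Busy Schedules.}
Truncating jobs at a given amount of service is a familiar device in analyses of Shortest Elapsed Time First~\cite{KP00}. Comparing the work of a busy schedule with that of an arbitrary schedule, through the jobs that had to wait, goes back to Phillips, Stein, Torng and Wein~\cite{PSTW02}. Lemma~\ref{lem:quarter} is a preemptive counterpart of the $3/4$ utilization bound of Skowron and Rzadca~\cite{SR13} for greedy schedules.

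\section{Missing Proofs in Section~\ref{sec:setup}}
\label{app:basic}
\subsection{Proof of Lemma~\ref{lem:structure}}

Consider an interval without releases or completions, in which more than $m$ jobs are alive. Let $G$ be the nonempty set of alive jobs at level $\lambda$ with $w_j\le\eta$. Their levels rise together at speed $1/\eta$. The other jobs at level $\lambda$ have rate $1$ and rise more slowly. Hence the $m$-th smallest level remains that of $G$, and the rates stay fixed until one of two events occurs:
\begin{enumerate}
\item $G$ reaches the level of a job with rate $0$.
\item A job from below reaches the level of $G$.
\end{enumerate}
Neither event reduces a positive rate to $0$, so the first occurs at most $n$ times.

In the second event the joining job has $w_j<\eta$, and so $\eta$ does not increase. A job that drops out of $G$ has $w_j>\eta$. It therefore cannot rejoin before the next event of the first kind. Thus at most $n$ events of the second kind occur between two events of the first kind, and the schedule has finitely many pieces.

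Property (G1) is immediate. For (G2), a job with rate less than $1$ has level at least $\lambda$, and a job with positive rate has level at most $\lambda$.

For (G3), two alive jobs with equal weights and equal levels receive equal rates. While both are alive, $U_h-U_k$ is thus a continuous, piecewise linear function whose right derivative is zero wherever the function is zero. It cannot become negative. After $k$ completes, $U_k$ is constant. \qed

\section{Missing Proofs in Section~\ref{sec:weights}}
\label{app:weights}

\subsection{Proof of Lemma~\ref{lem:quarter}}

Suppose that the maximum of $\Delta_j(t)-mt/4$ over $[0,r_j]$ is positive, and let $b$ be a maximizer. Then $b>0$. The times just before $b$ are slack, since otherwise the function would be strictly decreasing there by Lemma~\ref{lem:lag}(b).

Let $H$ be the set of jobs open just before $b$. For $t<b$, let $\nu(t)=|\{h\in H:r_h\le t\}|$. This function is nondecreasing, and the jobs that it counts are open at time $t$. Let $\chi(t)=1$ if $t$ is full, and $\chi(t)=0$ otherwise.

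An open job has rate less than $1$ only at full times. Lemma~\ref{lem:lag}(c) and $\Delta_j(b)>mb/4$ therefore give
\begin{equation}
\label{eq:wait}
\int_0^b\Big(\nu\chi-\frac m4\Big)\dd t>0 .
\end{equation}
By the choice of $b$, we have $\Delta_j(b)-\Delta_j(s)\ge m(b-s)/4$ for all $s\le b$. Together with parts (a) and (b) of Lemma~\ref{lem:lag}, this gives
\begin{equation}
\label{eq:idle}
\int_s^b\Big((m-\nu)(1-\chi)-\frac m4\Big)\dd t\ge0\qquad\text{for all }s\in[0,b].
\end{equation}

Put $x(t)=4\nu(t)/m$ and $\omega(t)=\max\{0,x(t)-1\}$. The step function $\omega$ is nonnegative and nondecreasing, so it is a nonnegative combination of indicators of intervals $[s,b)$. Adding the same combination of the inequalities~\eqref{eq:idle} to~\eqref{eq:wait} yields
\[
\int_0^b\left[\nu\chi-\frac m4+\omega\Big((m-\nu)(1-\chi)-\frac m4\Big)\right]\dd t>0 .
\]
Where $\chi=1$, the integrand equals $\frac m4(x-1-\omega)\le0$. Where $\chi=0$, it equals $\frac m4(\omega(3-x)-1)$, which is also nonpositive because $(x-1)(3-x)\le1$. This is a contradiction. \qed

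\subsection{Proof of Theorem~\ref{thm:two}}

If $m=1$, no job is open at a slack time. Lemma~\ref{lem:lag} then gives $\Delta_j(r_j)\le0$, and~\eqref{eq:master-lag} proves the claim.

Let $m=2$. Fix $j$ and write $a=r_j$. By~\eqref{eq:master}, it suffices to prove
\begin{equation}
\label{eq:two}
2A_j^\star(a)-A_j(a)-D_j\le2a .
\end{equation}
For $k<j$, put $\rho_k=\min\{1,\theta_j/L_k(a)\}$, with $\rho_k=1$ if $L_k(a)=0$. Since $U_k(a)\le p_k$, we have
\[
\frac{q_{kj}}{p_k}\le\rho_k,\qquad\min\{U_k(a),q_{kj}\}=\rho_kU_k(a).
\]
If $C_k\le a$, we also have $q_{kj}=\rho_kU_k(a)$. Hence the left-hand side of~\eqref{eq:two} is at most
\[
\sum_{k<j}\rho_kf_k=\int_0^1\sum_{k<j:\ \rho_k>\rho}f_k\dd\rho,
\qquad\text{where }f_k=2U_k^\star(a)-U_k(a)-U_k(a)\mathbf 1\{C_k\le a\}.
\]
Fix $\rho\in(0,1)$, let $\lambda=\theta_j/\rho$, and let $S=\{k<j:\rho_k>\rho\}=\{k<j:L_k(a)<\lambda\}$. We show that $\sum_{k\in S}f_k\le2a$.

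Let $b$ be the supremum of the times in $[0,a)$ at which $S$ receives total rate less than $2$, or $b=0$ if there is no such time. If $b>0$, one of two cases holds just before $b$.
\begin{enumerate}
\item The total rate is less than $2$. By (G1), all alive jobs have rate $1$.
\item Some job $k\notin S$ has positive rate. It receives no work during $(b,a)$, so $L_k(b)\ge\lambda$. Just before $b$, its level therefore exceeds all levels in $S$. By (G2), all alive jobs of $S$ have rate $1$.
\end{enumerate}
In both cases at most one job of $S$ is alive just before $b$.

Let $R$ be the total size of the jobs of $S$ that greedy completes before $b$. The offline schedule does at most $R$ work on those jobs. On the other jobs of $S$, it does at most $b$ work before time $b$ and at most $2(a-b)$ work in $[b,a]$. Thus
\[
\sum_{k\in S}U_k^\star(a)\le R+b+2(a-b),\qquad
\sum_{k\in S}U_k(a)\ge R+2(a-b),\qquad
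\sum_{k\in S:\ C_k\le a}U_k(a)\ge R .
\]
These give $\sum_{k\in S}f_k\le2b+2(a-b)=2a$, which proves~\eqref{eq:two}. \qed

\subsection{Details of Example~\ref{ex:overtake}}
\label{app:example}

Let $m=1000$ and $\omega=1/(2m)$. Put
\[
\ell_i=1-2^{-i},\qquad x=\omega\sum_{i=0}^5\ell_i,\qquad a=\ell_6+x=0.98639\ldots,
\]
and note that $a+(m-1)x=3$. Let $\delta>0$ be small, and let $W$ be a large multiple of $m$. The instance has three kinds of jobs.
\begin{itemize}
\item There are $m-1$ heavy jobs of weight $1$ and size $a$, released at time $0$.
\item Each round $i=0,\dots,5$ has $m$ light jobs of weight $\omega$ and size $(1+\delta)\omega$. Round $0$ is released at time $0$. Each later round is released when greedy has brought the previous round to level $1$.
\item The batch has $W^2$ jobs of weight $1/W$ and size $a/W$, released at time $a$.
\end{itemize}

\paragraph{The Greedy Schedule.}
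When round $i$ arrives, the heavy jobs are at level $\ell_i$. The new jobs occupy all machines for time $\ell_i\omega$ in order to reach that level. The heavy jobs then run at rate $1$, while the new jobs share the last machine and their level rises at speed $2$. They reach level $1$ when the heavy jobs reach level $\ell_{i+1}$. Round $5$ therefore reaches level $1$ at time $a$.

The batch and the heavy jobs then complete together, at level $a<1$, at time $a+(aW+(m-1)x)/m$. The light jobs have total weight $3$ and complete later. As $W\to\infty$,
\[
\ALG\ge\frac{aW^2}{m}+\frac Wm\big[ma+(m-1)x+(m+2)a\big].
\]

\paragraph{An Offline Schedule.}
During $[0,a]$, run the heavy jobs on $m-1$ machines and the light jobs on the last machine in order of release. That machine never idles, because greedy gives the light jobs total rate at least $1$ throughout $[0,a)$. The light jobs unfinished at time $a$ thus have weight at most $3-a/(1+\delta)+\omega$. Next run the batch without preemption, spread evenly over the machines, and then run the remaining light jobs. This gives
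\[
\OPT\le\frac{aW^2}{2m}+\frac Wm\left[ma+a\Big(3-\frac a{1+\delta}+\omega\Big)\right]+O(1).
\]
As $\delta\to0$, the coefficient of $W/m$ in the resulting lower bound on $\ALG-2\,\OPT$ tends to
\[
(1-a)(3-2a)-\frac am>0.01 .
\]
Hence $\ALG>2\,\OPT$ for small $\delta$ and large $W$. \qed

\section{Missing Proofs of the Lower Bounds}
\label{app:lower}

Both proofs use a random instance. It suffices to bound $\E[\ALG]/\E[\OPT]$ from below for every deterministic algorithm. We use two facts.

First, suppose that $p_j$ is exponential with mean $\mu$ and independent of the rest of the instance. Then
\begin{equation}
\label{eq:memoryless}
\Pr[C_j\le t]=\E[U_j(t)]/\mu .
\end{equation}
To see this, condition on the rest of the instance, and let $v$ be the work that $j$ would receive by time $t$ if its size were infinite. Then $U_j(t)=\min\{p_j,v\}$, and $j$ is complete exactly when $p_j\le v$. Both sides of~\eqref{eq:memoryless} equal $1-e^{-v/\mu}$.

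Second, consider list scheduling of a set $J$ of available jobs on $m$ machines, starting at time $\tau$, in order of size. Each job starts by time $\tau$ plus $1/m$ times the total size of the jobs before it. The total completion time is therefore at most
\begin{equation}
\label{eq:spt}
|J|\,\tau+\sum_{j\in J}p_j+\frac1m\sum_{\{j,k\}\subseteq J}\min\{p_j,p_k\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}

Release $n$ jobs at time $0$, with independent exponential sizes of mean $1$. By~\eqref{eq:memoryless}, the expected number of unfinished jobs at time $t$ is at least $n-mt$. Hence $\E[\ALG]\ge n^2/(2m)$. By~\eqref{eq:spt}, $\E[\OPT]\le n+n^2/(4m)$. The ratio of these bounds tends to $2$. \qed

\subsection{Proof of Theorem~\ref{thm:restricted}}

Let $P=390$ and $u=1/10$. Let $\kappa$ and $N$ be large integers. All sizes are independent and exponential with mean $\mu=P/N$.

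At time $0$, release a class of $N$ jobs allowed on machines $\{1,2\}$ and a class of $N$ jobs allowed on machines $\{1,3\}$. Choose one of the two classes uniformly at random and call it $B$. At time $1$, release a batch of $\kappa N$ jobs with the same allowed machines as $B$.

\paragraph{The Algorithm.}
Before time $1$ the algorithm has no information about the choice of $B$. The expected work that it does on $B$ by then is therefore at most $3/2$. Afterwards, $B$ and the batch together receive rate at most $2$. By~\eqref{eq:memoryless}, the expected number of their jobs that are unfinished at time $1+t$ is at least $(\kappa+1)N-(3/2+2t)/\mu$. The batch is also unfinished throughout $[0,1)$. Integrating over time gives
\begin{equation}
\label{eq:alg-restricted}
\frac{\E[\ALG]}N\ge\kappa+\frac P4\Big(\kappa+1-\frac3{2P}\Big)^2\ge\frac{P\kappa^2}4+\kappa\Big(\frac P2+\frac14\Big).
\end{equation}

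\paragraph{An Offline Schedule.}
Run the class other than $B$ on its private machine, at an expected cost of at most $NP$. Call a job of $B$ \emph{short} if its size is at most $u\mu$, and \emph{long} otherwise. Let $\Lambda$ be the total size of the short jobs. Then
\[
\E[\Lambda]=P\big(1-e^{-u}(1+u)\big)\le Pu^2/2=1.95,\qquad\operatorname{Var}(\Lambda)\le N(u\mu)^2\to0\quad(N\to\infty).
\]
For large $N$, each short job has size at most $1$. The short jobs can then be completed preemptively on the two machines of $B$ by time $\tau=\max\{1,\Lambda/2\}$, and $\E[\tau]\to1$. From time $\tau$, list schedule the long jobs and the batch on these two machines in order of size.

For independent sizes $p$ and $p'$, we have $\E[\min\{p,p'\}]=\mu/2$, and
\[
\E\big[\min\{p,p'\}\,\mathbf 1\{p>u\mu\}\big]=\gamma\mu,\qquad
\gamma=\int_u^\infty e^{-s}(1-e^{-s})\dd s=\frac{1-(1-e^{-u})^2}2 .
\]
In the last sum of~\eqref{eq:spt}, the pairs within the batch contribute at most $\kappa^2NP/4$ in expectation. The pairs of a batch job and a long job contribute $\kappa NP\gamma$, and the pairs of long jobs contribute at most $NP/4$. Therefore, with $c_0=1+9P/8$,
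\begin{equation}
\label{eq:opt-restricted}
\limsup_{N\to\infty}\frac{\E[\OPT]}N\le\frac{P\kappa^2}8+\kappa\Big(1+\frac{P\gamma}2\Big)+c_0 .
\end{equation}

\paragraph{Comparison.}
The right-hand side of~\eqref{eq:alg-restricted} minus twice the right-hand side of~\eqref{eq:opt-restricted} equals
\[
\kappa\left(\frac P2(1-e^{-u})^2-\frac74\right)-2c_0 .
\]
Since $1-e^{-u}\ge0.095$, the coefficient of $\kappa$ is at least $195\cdot0.095^2-1.75>0.009$. Fix $\kappa$ large enough that the expression is positive. The ratio of the two right-hand sides is then a constant greater than $2$, independent of the algorithm. Letting $N\to\infty$ proves the theorem. \qed

\end{document}
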